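# Strict convexity and uniqueness for random surfaces from a midpoint inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Sheffield's *Random Surfaces*: strict convexity of the surface tension, and existence and uniqueness of minimal gradient phases. It covers all periodic convex nearest-neighbour potentials, with real or integer heights, and includes the planar case. The main tool is the Prékopa–Leindler inequality and its integer analogue, applied at two scales.

## 1. Statement and background

Let $E$ be $\mathbb Z$ or $\mathbb R$, with counting or Lebesgue measure $\lambda$. Fix a full-rank sublattice $\mathcal L\subset\mathbb Z^d$. The words *stationary* and *ergodic* refer to $\mathcal L$. Each edge $e=(x,y)$, $y=x+e_i$, carries a convex function $V_e:\mathbb R\to[0,\infty]$ tending to $\infty$ at $\pm\infty$, and the family $(V_e)$ is $\mathcal L$-periodic. These are the *simply attractive potentials* of [S].

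Write $\nabla\phi(e)=\phi_y-\phi_x$. For finite $\Lambda$ and a boundary condition $\xi$, define
$$e^{-W_\Lambda(\xi)}=\int \exp\Big(-\sum_{e\cap\Lambda\ne\emptyset}V_e(\nabla\phi(e))\Big)\,\lambda^\Lambda(d\phi),\qquad \phi=\xi\text{ off }\Lambda .$$
If $W_\Lambda(\xi)<\infty$, call $\xi$ *admissible* and let $\gamma_\Lambda^\xi$ be the normalised law. A *Gibbs measure* is a law on heights preserved by all these kernels. A *gradient Gibbs measure* is the same for heights modulo constants. It is *smooth* if it lifts to a Gibbs measure, and *rough* otherwise.

For a finite connected graph $\Gamma$, let $F_\Gamma(\mu)$ be the relative entropy of the law of $\phi|_\Gamma$, modulo constants, with respect to $\exp(-\sum_{e\in\Gamma}V_e)\lambda^{|\Gamma|-1}$. For stationary $\mu$, the *specific free energy* $s(\mu)$ is the limit of $F_\Gamma(\mu)/|\Gamma|$ along cubes. The *slope* $u$ is defined by $\mu(\phi_z-\phi_0)=u\cdot z$ for $z\in\mathcal L$.

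The *surface tension* $\sigma(u)$ is the infimum of $s$ at slope $u$, and $U$ is the interior of $\{\sigma<\infty\}$. A *minimal phase* of slope $u$ is an ergodic gradient Gibbs measure of slope $u$ with $s=\sigma(u)$. We write $\preceq$ for stochastic domination.

**Theorem** (Sheffield [S, Chapters 8–9]). *Let $u\in U$.*

- **(a)** *$\sigma$ is strictly convex on $U$.*
- **(b)** *A minimal phase of slope $u$ exists.*
- **(c)** *It is unique and extremal if $E=\mathbb R$, or $d\le2$, or some minimal phase of slope $u$ is rough.*
- **(d)** *It is unique if $u\notin\mathbb Q^d$.*
- **(e)** *Let $E=\mathbb Z$. For two smooth minimal phases of slope $u$, almost every pair of extremal components lifts to Gibbs measures with $\kappa\preceq\kappa'\preceq\kappa+1$. If $d=2$ and the phase is smooth, then $u\cdot z\in\mathbb Z$ for all $z\in\mathcal L$.*

The large deviations principle and the general variational principle of [S] are separate results, which we neither use nor reprove. Section 8 recovers the application to domino tilings.

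**Previous proofs.** Funaki and Spohn [FS] proved uniqueness for smooth, uniformly convex potentials on $\mathbb R$. The only proof of the full theorem that I know is Sheffield's. He swaps infinite clusters between two surfaces, shows that this does not increase the specific free energy, and contradicts the variational principle by a Burton–Keane argument. His planar case needs a non-coexistence theorem, proved through homotopy classes in the punctured plane.

Parts of this have been simplified. Lammers [L] streamlined (a) for one model. Lammers and Tassy [LT] proved (a) for monotone Lipschitz models by the same overall strategy, with an extra hypothesis when $E=\mathbb Z$. The paper [CPST] treats graph homomorphisms at zero slope. Duminil-Copin, Raoufi and Tassion [DRT, Theorem 1.5] gave a short proof of non-coexistence for translation-invariant measures.

**What is new.**

1. A two-scale midpoint inequality (Lemma 2) and its equality case in a finite box (Lemma 3) replace infinite cluster swapping. Neither half of the variational principle is needed, and infinite clusters appear only for integer heights with $d\le2$.
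2. Jensen's inequality replaces the truncation and gluing arguments that identify $\sigma$.
3. Sperner's lemma gives non-coexistence (Lemma 7), in a form that handles rational and irrational slopes together.

From [S] I keep, and reprove, the finite-volume Ising representation, a variance bound originating in [CEP], a path rearrangement, height offsets, and the reduction of the planar case to non-coexistence. The guiding principle, that minimisers do not cross, comes from Aubry–Mather theory.

**Standard tools.** We use the Prékopa–Leindler and FKG inequalities, the ergodic and martingale theorems, and basic properties of relative entropy. From [G, Chapters 7, 14] we use the following facts.

- A Gibbs measure is extremal if and only if it is tail trivial. Its conditional laws given the tail are extremal Gibbs measures.
- For a stationary measure, invariant events agree almost surely with tail events. Hence ergodic components of stationary Gibbs measures are Gibbs.

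Three further classical facts are stated in Section 7.

**Conventions.** Assume $U\neq\emptyset$. Each $V_e$ grows at least linearly, so after adding a constant we have $\int e^{-V_e/2}d\lambda\le1$. Keeping only a spanning forest rooted outside $\Lambda$ then shows that $W_\Lambda\ge0$.

If $E=\mathbb Z$, let $I_e=\{t\in\mathbb Z:V_e(t)<\infty\}$. If $E=\mathbb R$, let $I_e$ be the interior of $\{V_e<\infty\}$, and change $V_e$ at two points at most to make it lower semicontinuous. Call $\phi$ *feasible* if $\nabla\phi(e)\in I_e$ on all edges under consideration. Maxima and minima of feasible functions are feasible. For $E=\mathbb R$ the admissible set is open and convex, and $W_\Lambda$ is convex by Prékopa–Leindler, hence continuous there.

## 2. The midpoint inequality

Sections 2 and 3 apply on any connected, locally finite graph. Define the *midpoints* coordinatewise by $m_\pm(x,y)=(x+y)/2$ if $E=\mathbb R$, and by $m_-=\lfloor (x+y)/2\rfloor$, $m_+=\lceil (x+y)/2\rceil$ if $E=\mathbb Z$.

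**Lemma 1.** *Let $f,g,h_\pm\ge0$ be integrable on $E^j$, with $h_-=h_+$ if $E=\mathbb R$. If $f(x)g(y)\le h_-(m_-(x,y))\,h_+(m_+(x,y))$ for all $x,y$, then $\int f\int g\le\int h_-\int h_+$.*

For $\mathbb R$ this is Prékopa–Leindler. For $\mathbb Z$ it is due to Klartag and Lehec [KL]. Here is a short version of the entropy proof in [GRST].

*Proof for $E=\mathbb Z$.* Summing one coordinate at a time reduces to $j=1$. We may take $f,g$ nonzero and finitely supported.

Suppose $X:(0,1)\to\mathbb Z$ is nondecreasing, with level sets of lengths $p_i$. The set of $s\in(0,1-r)$ with $X(s)\ne X(s+r)$ has measure $\sum_i\min(p_i,r)-r$. Integrating against $dr/r$ gives
$$\operatorname{Ent}X:=-\sum p_i\log p_i=\iint_{s<t}\frac{\mathbf 1\{X(s)\ne X(t)\}}{t-s}\,ds\,dt.$$
Take nondecreasing $X,Y$ with laws proportional to $f,g$, and put $M_\pm=m_\pm(X,Y)$. If $X+Y$ increases by $i$ between $s$ and $t$, then exactly $\min(i,2)$ of $M_-,M_+$ change, and at most that many of $X,Y$ change. So $\operatorname{Ent}X+\operatorname{Ent}Y\le\operatorname{Ent}M_-+\operatorname{Ent}M_+$. With Jensen's inequality in the last step,
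$$\begin{aligned}\log\Big(\sum f\sum g\Big)&=\mathbb E\log\big(f(X)g(Y)\big)+\operatorname{Ent}X+\operatorname{Ent}Y\\&\le\sum_\pm\big(\mathbb E\log h_\pm(M_\pm)+\operatorname{Ent}M_\pm\big)\le\log\Big(\sum h_-\sum h_+\Big).\qquad\square\end{aligned}$$

Between any two vertices, the increments of $m_\pm(\phi,\phi')$ are, in some order, the midpoints of the increments of $\phi$ and $\phi'$. So midpoints preserve feasibility, and
$$V_e(\nabla m_-)+V_e(\nabla m_+)\le V_e(\nabla\phi)+V_e(\nabla\phi').\tag{1}$$
By Lemma 1, for admissible $\xi,\eta$ the *gap*
$$G_\Lambda(\xi,\eta)=W_\Lambda(\xi)+W_\Lambda(\eta)-W_\Lambda(m_-(\xi,\eta))-W_\Lambda(m_+(\xi,\eta))$$
is nonnegative. It is unchanged when a constant in $E$ is added to either argument.

Applying this in $\Lambda\setminus\{x\}$ shows that $\phi_x$ has a log-concave law under $\gamma_\Lambda^\xi$. Log-concave laws giving mass at least $c$ to $[-K,K]$ have uniformly exponential tails. Indeed, the density must halve within a bounded distance of a point where it is bounded below, and it decays exponentially from there.

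The next lemma says that gaps in small boxes add up.

**Lemma 2.** *Let $B_i\subset\Lambda$ be disjoint and pairwise nonadjacent. Let $f_i,g_i$ be bounded functions of the boundary values of $B_i$, with $f_i(\phi)+g_i(\phi')\le G_{B_i}(\phi,\phi')$ for all admissible $\phi,\phi'$. Then*
$$G_\Lambda(\xi,\eta)\ge\sum_i\big(\gamma_\Lambda^\xi(f_i)+\gamma_\Lambda^\eta(g_i)\big).$$

*Proof.* Integrate out the $B_i$. The remaining heights have energy $H=\sum_iW_{B_i}+\sum_eV_e$, the last sum being over edges that touch $\Lambda$ but no $B_i$. By (1) and the hypothesis,
$$H(m_-)+H(m_+)\le\Big(H-\sum f_i\Big)(\phi)+\Big(H-\sum g_i\Big)(\phi').$$
Lemma 1 gives $\gamma_\Lambda^\xi(e^{\sum f_i})\,\gamma_\Lambda^\eta(e^{\sum g_i})\le e^{G_\Lambda(\xi,\eta)}$. Apply Jensen's inequality. $\square$

## 3. The equality case

Let $\phi\sim\gamma_\Lambda^\xi$ and $\phi'\sim\gamma_\Lambda^\eta$ be independent. As in [S, §8.1], encode the pair by $a=\phi\vee\phi'$, $b=\phi\wedge\phi'$ and the signs $\chi_x$ of $\phi_x-\phi'_x$, breaking ties by fair coins. An edge $e=(x,y)$ has weight $r_e+q_e\mathbf 1\{\chi_x=\chi_y\}$, where
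$$r_e=e^{-V_e(a_y-b_x)-V_e(b_y-a_x)},\qquad r_e+q_e=e^{-V_e(a_y-a_x)-V_e(b_y-b_x)}.$$
The numbers $a_y-a_x$ and $b_y-b_x$ lie symmetrically in $J_e=[b_y-a_x,\,a_y-b_x]$, so $q_e\ge0$.

For feasible $a\ge b$, call $e$ *active* if $q_e>0$. By convexity, this holds exactly when $a>b$ at both endpoints and $V_e$ is not a finite affine function on $J_e$. Hence *an active edge stays active when $a$ is raised and $b$ is lowered.*

Make the Fortuin–Kasteleyn expansion: multiply out the edge weights, and let $\omega$ be the set of edges where the $q_e$ term is chosen. Write $\leftrightarrow$ for connection in $\omega$. Let $\partial_+$ and $\partial_-$ be the boundary vertices where $\xi>\eta$ and $\xi<\eta$.

Given $(a,b,\omega)$, clusters meeting $\partial_\pm$ have sign $\pm$, and the other clusters have independent fair signs. Reverse these free signs, and let $X$ be the resulting first surface. Then $X\sim\gamma_\Lambda^\xi$, and
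$$\begin{gathered}X_x>\phi'_x\iff x\leftrightarrow\partial_+,\qquad X_x<\phi'_x\iff x\leftrightarrow\partial_-,\\ \mathbb E\operatorname{sgn}(\phi_x-\phi'_x)=\mathbb P(x\leftrightarrow\partial_+)-\mathbb P(x\leftrightarrow\partial_-).\end{gathered}\tag{2}$$
In particular $\gamma_\Lambda^\xi$ is stochastically increasing in $\xi$. Also, for $\Delta\subset\Lambda$ and increasing $f:E^\Delta\to[0,1]$,
$$\gamma_\Lambda^\eta(f)-\gamma_\Lambda^\xi(f)\le\mathbb P(\phi<\phi'\text{ along some path from $\Delta$ to }\partial\Lambda).\tag{3}$$

Call $\xi$ *flexible on $\Delta$* if it has feasible extensions $a\ge b$ for which every edge within $\Delta$ is active.

**Lemma 3.** *Suppose that $G_\Lambda(\xi,\eta)=0$ and that $\xi$ is flexible on a connected set $\Delta\subset\Lambda$. Let $\alpha,\beta$ be the marginals of $\gamma_\Lambda^\xi,\gamma_\Lambda^\eta$ on $\Delta$. Then $\alpha$ and $\beta+c$ are comparable under $\preceq$ for every $c\in E$. Moreover, for some $c$:*

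- *if $E=\mathbb R$, then $\alpha=\beta+c$;*
- *if $E=\mathbb Z$, then $\alpha\preceq\beta+c\preceq\alpha+1$, and the total variation distance between $\alpha$ and $\beta+c$ is at most $\delta(\alpha):=2\sum_{x\in\Delta}\max_j\alpha(\phi_x=j)$.*

*Proof.* Fix $c$ and replace $\eta$ by $\eta+c$. The pair $(\xi\vee\eta,\xi\wedge\eta)$ has the same midpoints as $(\xi,\eta)$ and has nonnegative gap. So its product of partition functions is at most that of $(\xi,\eta)$.

After summing over signs, however, its expansion contains the same terms $(a,b,\omega)$, together with those where $\partial_+\leftrightarrow\partial_-$. These extra terms must have total weight zero. Therefore no feasible pair $a\ge b$ extending $(\xi\vee\eta,\xi\wedge\eta)$ has an active path from $\partial_+$ to $\partial_-$. For $E=\mathbb R$ this uses that feasibility and activity are open conditions.

Suppose that $\Delta\leftrightarrow\partial_+$ and $\Delta\leftrightarrow\partial_-$ each have positive probability. Choose a feasible pair $(a,b)$ witnessing each, and a third pair witnessing flexibility. The maximum of the three $a$'s and the minimum of the three $b$'s have an active path from $\partial_+$ through $\Delta$ to $\partial_-$, a contradiction. So one of the two events is null, and (2) gives comparability.

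If $E=\mathbb R$, the closed proper subsets $\{c:\alpha\preceq\beta+c\}$ and $\{c:\alpha\succeq\beta+c\}$ cover $\mathbb R$, so they intersect.

If $E=\mathbb Z$, take the least $c$ with $\alpha\preceq\beta+c$. Then $\beta+c\preceq\alpha+1$. With $\phi''$ an independent copy of $\phi$, (2) and symmetry give, for $x\in\Delta$,
$$\mathbb P(X_x\ne\phi'_x)=\mathbb E\operatorname{sgn}(\phi'_x-\phi_x)\le\mathbb E\operatorname{sgn}(\phi''_x+1-\phi_x)=\mathbb P(\phi''_x-\phi_x\in\{0,1\}).$$
Sum over $x$. $\square$

General equality conditions for the related four functions theorem are given in [CP]; we do not need them.

## 4. Free energy and existence

Choose $k$ with $k\mathbb Z^d\subset\mathcal L$. Box sizes will be multiples of $2k$. Put
$$\Lambda_n=(-n/2,n/2)^d\cap\mathbb Z^d,\qquad\bar\Lambda_n=[-n/2,n/2]^d\cap\mathbb Z^d,\qquad C_n=\{0,\dots,n-1\}^d.$$
We write $W_n,G_n,\gamma_n$ when $\Lambda=\Lambda_n$, and call $\bar\Lambda_n\setminus\Lambda_n$ the *shell*.

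If $\Gamma_i$ are disjoint connected subgraphs of $\Gamma$, then
$$F_\Gamma\ge\sum_iF_{\Gamma_i}\ge0.\tag{4}$$
To see this, extend spanning trees of the $\Gamma_i$ to one of $\Gamma$, and use its gradients as coordinates. Discard the non-tree edges outside the $\Gamma_i$. The reference measure is now a product of measures of mass at most one, and relative entropy is superadditive for such products.

Thus $s=\sup_n n^{-d}F_{C_n}$, so $s$ is weakly lower semicontinuous. It is affine, because $F_\Gamma$ is affine on two-term mixtures up to an error $\log2$. Hence $\sigma$ is convex. Our normalisation gives $F_e\ge\frac12\mathbb EV_e$, so a field with finite $s$ is almost surely feasible and has integrable gradients.

For such a field, projecting onto the shell gives $F_{\bar\Lambda_n}\ge\mathbb EW_n(\phi)-\operatorname{Ent}(\text{shell heights})$, where heights are measured from one corner. Each of these heights has first absolute moment $O(n)$, so the entropy is at most $O(n^{d-1}\log n)$. Since $F_{\bar\Lambda_n}\le(n+2k)^ds$,
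$$\mathbb EW_n(\phi)\le n^ds(\mu)+o(n^d)\qquad(\phi\sim\mu).\tag{5}$$

**Proposition 4.** *Let $v\in U$. A minimal phase of slope $v$ exists. Moreover, every stationary feasible field $\psi$ with integrable gradients and slope $v$ satisfies*
$$\mathbb EW_n(\psi)\ge n^d\sigma(v)-o(n^d).\tag{6}$$

*Proof.* Let $v_n=v$ if $E=\mathbb R$, and let $v_n$ be a nearest point of $n^{-1}\mathbb Z^d$ if $E=\mathbb Z$. Consider the torus model: configurations with $\phi_{x+nz}=\phi_x+nv_n\cdot z$ for $z\in\mathbb Z^d$, modulo constants, with energy summed over one period. Let $e^{-\tau_n}$ be its partition function and $\rho_n$ its law.

*Step 1: $\tau_n\le\mathbb EW_n(\psi)+o(n^d)$.*

Suppose $E=\mathbb R$, and put $p_x=\mathbb E(\psi_x-\psi_0)$. By Jensen's inequality, $W_n(p)\le\mathbb EW_n(\psi)$. The gradient of $p$ is periodic and lies in the open intervals $I_e$. So for some $r>0$, all functions within $r$ of $p$ have uniformly bounded edge energies, and $W_n(p+\zeta)\le Cn^d$ for $\|\zeta\|_\infty\le r$. By convexity,
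$$W_n(p+\zeta/n)\le W_n(p)+Cn^{d-1}.$$
Integrating over periodic perturbations of size $r/n$ on the shell gives $\tau_n\le W_n(p)+O(n^{d-1}\log n)$.

Suppose $E=\mathbb Z$. Fix fields of finite $s$ with slopes $v\pm re_i$. Mixing them into $\psi$ with weights $O(1/n)$ makes the slope $v_n$. By (5), this raises $\mathbb EW_n$ by at most $O(n^{d-1})$.

We now use a Jensen inequality from discrete convex analysis (cf. [M]). Choose a strictly convex superlinear $g\ge0$ with all $\mathbb Eg(\psi_x-\psi_y)$ finite on the shell. Among random shell values $\xi$ with the same mean differences as $\psi$ and no larger $\mathbb EW_n$, minimise $\sum_{x,y}\mathbb Eg(\xi_x-\xi_y)$. A minimiser exists by uniform integrability and Fatou's lemma.

Take two independent copies of the minimiser and choose one of their midpoints by a fair coin. This preserves the constraints, since $G_n\ge0$. It strictly lowers the sum unless every $\xi_x-\xi_y$ is supported on two adjacent integers. Hence some value $\zeta$ of the minimiser has $W_n(\zeta)\le\mathbb EW_n(\psi)$, with each $\zeta_x-\zeta_y$ equal to the floor or ceiling of its mean. Between opposite faces the means are the integers $nv_n\cdot e_i$, so $\zeta$ obeys the torus constraint. Its shell edges have bounded energy, and therefore $\tau_n\le W_n(\zeta)+O(n^{d-1})$.

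*Step 2: the torus limit.* By Step 1 and (5), $\tau:=\liminf n^{-d}\tau_n$ is finite. Pass to a subsequence attaining it. Inequality (4) on the torus gives $\lfloor n/m\rfloor^dF_{C_m}(\rho_n)\le\tau_n$. Bounded relative entropy yields a further subsequence converging on all local events. The limit $\rho$ is a stationary gradient Gibbs measure with $s(\rho)\le\tau$.

Under $\rho_n$, edge gradients are log-concave with bounded first moments, so they have bounded second moments. Fix $z\in\mathcal L$, pin $\phi_0=0$, and reveal the heights one by one along a shortest path to $z$. By monotonicity and invariance under constants, raising the last revealed height by $t$ raises the conditional mean of $\phi_z$ by an amount in $[0,t]$. So each martingale increment has variance at most the second moment of the corresponding gradient. Summing and passing to the limit,
$$\rho\big((\phi_z-\phi_0-v\cdot z)^2\big)\le C|z|.$$
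By conditional Jensen, the slope $S$ of the ergodic component satisfies $\mathbb E((S-v)\cdot z)^2\le C|z|$ for all $z\in\mathcal L$. Thus $S=v$ almost surely.

*Step 3.* We now have
$$\sigma(v)\le s(\rho)\le\tau\le\liminf n^{-d}\,\mathbb EW_n(\psi),$$
which proves (6). Using (5) and taking the infimum over $\psi$ gives $s(\rho)=\sigma(v)$.

Conditioning $\rho$ on an invariant event leaves the slope equal to $v$. Since $s$ is affine, it also leaves $s$ equal to $\sigma(v)$. By martingale convergence, almost every ergodic component is a limit of such conditioned measures. By lower semicontinuity, it is a minimal phase. $\square$

This proves (b).

## 5. Minimal phases do not cross

The next lemma is needed only when some $V_e$ takes the value $\infty$. It uses the rearrangement idea of [S, §4.3].

**Lemma 5.** *Let $\phi$ be sampled from a minimal phase of slope $u\in U$. Almost surely, for every finite $\Delta$ and every $K$, there is a feasible $a\ge\phi$ which equals $\phi$ off a finite set and satisfies $a\ge\phi+K$ on $\Delta$. In particular, $\phi$ is flexible on $\Delta$ in $\Lambda_n$ for all large $n$.*

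*Proof.* For neighbours $x,y$, let $\ell(x,y)\le\infty$ be the supremum of the values of $\phi_x-\phi_y$ allowed by that edge. The *slack* of the step $x\to y$ is $\ell(x,y)+\phi_y-\phi_x\ge0$. Let $T(y)$ be the infimum of the total slack of paths from $\Delta$ to $y$. Take $K$ an integer, and put $a=\phi+(K-T)_+$ if $E=\mathbb Z$ and $a=\phi+(K-T/2)_+$ if $E=\mathbb R$. The triangle inequality for $T$ shows that $a$ is feasible.

If $a\ne\phi$ at infinitely many sites, König's lemma gives an infinite self-avoiding path of finite total slack. By the pigeonhole principle, it contains infinitely many disjoint $\mathcal L$-translates of one segment $\pi$ whose displacement is some $z\in\mathcal L\setminus\{0\}$. Let the first start at $x$.

Reorder the path so that the first $j$ copies are consecutive from $x$, translating the intervening pieces by vectors in $\mathcal L$. The endpoints and the sum of $\ell$ do not change, so neither does the total slack. Thus $j\ell(\pi)+\phi_{x+jz}-\phi_x$ is bounded in $j$.

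The Birkhoff limit of $(\phi_{x+jz}-\phi_x)/j$ does not depend on $x$, so by ergodicity it is $u\cdot z$. Hence $\ell(\pi)+u\cdot z=0$. But taking the expected slack of $\pi$ shows that $\ell(\pi)+v\cdot z\ge0$ whenever $\sigma(v)<\infty$. This contradicts $u\in U$.

For flexibility, take $b=\phi$ and $K$ so large that, for each edge $e$ in $\Delta$, $V_e$ is not affine on $[\nabla\phi(e)-K,\nabla\phi(e)+K]$. $\square$

From now on, each of $\mu,\mu'$ is a minimal phase, or an average of two with the same slope. We assume that their slopes $u,u'\in U$ satisfy
$$\sigma(u)+\sigma(u')=2\sigma\big(\tfrac{u+u'}2\big).\tag{7}$$
Let $\phi\sim\mu$ and $\phi'\sim\mu'$ be independent, and let $\nu_\phi,\nu_{\phi'}$ be their conditional laws given their tails. Backward martingale convergence gives $\gamma_n^\phi(f)\to\nu_\phi(f)$ almost surely, for integrable local gradient functions $f$.

**Proposition 6.** *Let $\Delta$ be a cube, and let $O,O'$ be Borel sets of laws on $E^\Delta$ that are invariant under adding constants. Suppose that each of the events*
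$$\{\gamma_n^\phi|_\Delta\in O\text{ for all large }n\},\qquad\{\gamma_n^{\phi'}|_\Delta\in O'\text{ for all large }n\}$$
*has positive probability. Then some $\alpha\in O$ and $\beta\in O'$ satisfy the conclusions of Lemma 3.*

*Proof.* A midpoint of $\phi,\phi'$ chosen by a fair coin is a stationary feasible field of slope $(u+u')/2$. So (5), (6) and (7) give
$$\mathbb E\,G_N(\phi,\phi')=o(N^d).\tag{8}$$

Let $A$ be the set of admissible boundary conditions for $\Lambda_n$, modulo constants, that are flexible on $\Delta$ and have marginal in $O$. Let $A'$ be the set of admissible ones with marginal in $O'$. The two events in the hypothesis are tail events. By Lemma 5, $\nu_\phi(A)\to1$ and $\nu_{\phi'}(A')\to1$ on them as $n\to\infty$. Fix $n$ such that
$$\theta:=\mathbb E\big(\nu_\phi(A)+\nu_{\phi'}(A')-1\big)_+>0.$$
By inner regularity we may shrink $A,A'$ to compact sets and keep $\theta>0$. By Lemma 3, it suffices to show that $G_n$ vanishes somewhere on $A\times A'$.

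Otherwise, $G_n\ge\varepsilon>0$ there by continuity. Let $B_i$ be the $n\mathbb Z^d$-translates of $\Lambda_n$ inside $\Lambda_N$, and let $A_i,A_i'$ be the translated events. In Lemma 2 we may take, for each $i$, either $f_i=g_i=0$ or
$$f_i=\varepsilon(\mathbf 1_{A_i}-\tfrac12),\qquad g_i=\varepsilon(\mathbf 1_{A_i'}-\tfrac12).$$
Making the better choice in each box gives
$$G_N(\phi,\phi')\ge\varepsilon\sum_i\big(\gamma_N^\phi(A_i)+\gamma_N^{\phi'}(A_i')-1\big)_+.$$
By Jensen's inequality conditional on the tails, and by stationarity, each summand has mean at least $\theta$. There are of order $N^d$ summands, contradicting (8). $\square$

**Proof of (a).** If strict convexity fails, then (7) holds for some $u\ne u'$. Take minimal phases of these slopes. For $z\in\mathcal L$ and $\Delta\ni0,z$, apply Proposition 6 to
$$O=\{\alpha:\alpha(\phi_z-\phi_0)>u\cdot z-1\},\qquad O'=\{\beta:\beta(\phi_z-\phi_0)<u'\cdot z+1\}.$$
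Since $\alpha\preceq\beta+c\preceq\alpha+1$, the two means differ by at most $1$. Thus $(u-u')\cdot z<3$ for every $z\in\mathcal L$, which is impossible. $\square$

Henceforth $u=u'$.

**Proof of (c) and (d) for $E=\mathbb R$.** Let $f$ be a local gradient function with values in $[0,1]$. Apply Proposition 6 to $\{\alpha(f)>t\}$ and $\{\beta(f)<t\}$. It shows that $\nu_\phi(f)>t$ and $\nu_{\phi'}(f)<t$ cannot both have positive probability. Using also $1-f$, we get $\nu_\phi=\nu_{\phi'}$ almost surely. These random measures are independent, so they are deterministic. Hence $\mu=\mu'$, and this measure is tail trivial. $\square$

## 6. Integer heights

Let $E=\mathbb Z$. Let $\mathcal S$ be the event that $\gamma_n^\phi$ converges weakly to a probability measure $\kappa_\phi$ on heights. This is a gradient tail event. Under any Gibbs measure on heights it has probability one, and $\kappa_\phi$ is the conditional law given the tail. By log-concavity, the height at $x$ has a finite mean $M_\phi(x)$ under $\kappa_\phi$.

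If $g$ is tail measurable and $g(\phi+1)=g(\phi)+1$, then $\phi-\lfloor g(\phi)\rfloor$ is a function of the gradient. Its law is Gibbs, because resampling does not change $g$. Taking $g(\phi)=M_\phi(0)$ shows that $\mu$ is smooth if and only if $\mu(\mathcal S)=1$.

**The rough case of (c).** We claim that almost surely off $\mathcal S$,
$$\max_j\gamma_n^\phi(\phi_x=j)\to0\quad\text{for every }x.$$
If this fails at $x$, then by log-concavity the recentred height at $x$ is tight along a subsequence. The gradient laws converge to $\nu_\phi$, so a subsequential limit is a Gibbs lift of $\nu_\phi$. Thus $\nu_\phi(\mathcal S)=1$. Since $\mathcal S$ is a tail event, this almost surely means $\phi\in\mathcal S$, proving the claim.

Now let $\mu$ be rough, so that $\mu(\mathcal S^c)>0$, and let $\mu'$ be any minimal phase of slope $u$. Repeat the argument for $E=\mathbb R$ with
$$O=\{\alpha(f)>t+\varepsilon,\ \delta(\alpha)<\varepsilon\},\qquad O'=\{\beta(f)<t\}.$$
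The total variation bound in Lemma 3 gives $\nu_{\phi'}=\nu_\phi$ for almost every $\phi\notin\mathcal S$ and almost every $\phi'$. So every such $\mu'$ is tail trivial and equals $\mu(\,\cdot\mid\mathcal S^c)$. $\square$

**Interlacing.** Let $\mu,\mu'$ be smooth. Then almost surely
$$\kappa_\phi\text{ and }\kappa_{\phi'}+c\text{ are comparable for every }c\in\mathbb Z.\tag{9}$$
Indeed, incomparability on a cube $\Delta$ is a weakly open condition. So the incomparable pairs are covered by countably many products $O_0\times O_0'$ of open sets containing no comparable pair. Apply Proposition 6 to $\bigcup_c(O_0+c)$ and $\bigcup_c(O_0'+c)$. It shows that almost surely no integer shifts of $\kappa_\phi,\kappa_{\phi'}$ have marginals in $O_0\times O_0'$. This proves (9).

The least $c$ with $\kappa_\phi\preceq\kappa_{\phi'}+c$ now gives the first assertion of (e).

**Proof of (d).** By the rough case, we may assume that $\mu,\mu'$ are smooth. By interlacing, $M_\phi(z)-M_\phi(0)$ and $M_{\phi'}(z)-M_{\phi'}(0)$ differ by at most $1$. Averaging over $\phi'$ shows that the *offset*
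$$h(\phi)=\sup_{z\in\mathcal L}\big(M_\phi(z)-u\cdot z\big)$$
is finite. Adding $1$ to $\phi$ adds $1$ to $h$, and replacing $\phi$ by $\phi_{\cdot+z}$ adds $u\cdot z$. Therefore
$$\text{the law of }h\bmod1\text{ is invariant under rotation by }u\cdot z\text{ for all }z\in\mathcal L.\tag{10}$$

If $u\notin\mathbb Q^d$, this law is uniform. Let $\tilde\mu,\tilde\mu'$ be the lifts with $h\in[0,1)$. By (9), $h(\phi)<h(\phi')$ implies $\kappa_\phi\preceq\kappa_{\phi'}$. Split $[0,1)$ into $j$ equal intervals. Then $\tilde\mu$ conditioned on one interval is dominated by $\tilde\mu'$ conditioned on the next. So $\tilde\mu(f)\le\tilde\mu'(f)+1/j$ for increasing $f$ with values in $[0,1]$. Letting $j\to\infty$ and exchanging the two measures gives $\mu=\mu'$. $\square$

If $\mu$ is smooth and extremal, then $h\bmod1$ is constant, and (10) forces $u\cdot z\in\mathbb Z$. So the rest of (e) follows from the case $d\le2$ of (c), to which we turn.

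## 7. Dimensions one and two

Add the diagonals $\pm(1,-1)$ to $\mathbb Z^2$ to form the triangular lattice, and let $T_n=\{x_1,x_2\ge0,\ x_1+x_2\le n\}$. A *Y* is a connected subset of $T_n$ meeting all three sides. We use three classical facts.

- **Game of Y** (see [HR]). In any two-colouring of $T_n$, exactly one colour contains a Y. In particular, any two Y's intersect.
- **Sperner's lemma.** Label the vertices of $T_n$ by $1,2,3$, giving label $i$ to the $i$th half-open side. Then some face carries all three labels.
- **Burton–Keane** [BK]. In a stationary colouring, almost surely no cluster has three or more ends.

**Lemma 7.** *Let $\mathbf Q$ be a stationary black-and-white colouring of the triangular lattice with almost surely exactly one infinite cluster of each colour. Then no probability measure $\mathbf P\le C\mathbf Q$, where $C<\infty$, is positively associated.*

*Proof.* First, almost surely no half-plane bounded by a lattice line parallel to a side of $T_n$ contains infinite paths of both colours (cf. [KK]). By stationarity, neither infinite cluster is contained in the half-plane. So such paths could be taken to start on its boundary line. By Poincaré recurrence along that line, there would be four of them with alternating colours. Joining the two black paths by a black path would then separate the ends of the two white ones, contradicting uniqueness.

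Fix $\varepsilon<1/8$, and let $B_r(x)$ denote a graph ball. By stationarity and $\mathbf P\le C\mathbf Q$, we can choose $r$, then $R$, then $n$, so that for both colours and all $x\in T_n$:

1. $B_r(x)$ misses the infinite cluster with $\mathbf P$-probability at most $\varepsilon^3$.
2. With $\mathbf P$-probability at least $1-\varepsilon$, all paths of that colour from $B_{r+1}(x)$ to distance $R$ from $x$ are connected, in that colour, within $B_R(x)$.
3. If $x$ is within distance $R$ of a side, then with $\mathbf P$-probability at most $\varepsilon$ do both colours have paths in $T_n$ from $B_{r+1}(x)$ to distance $n/3$ from $x$.

These use existence, uniqueness and the half-plane statement, respectively.

Suppose that $\mathbf P$ is positively associated. Let $A_i(x)$ be the event that $B_r(x)$ meets side $i$ or is joined to it by a black path in $T_n$. Property 1 gives $\prod_i(1-\mathbf P(A_i(x)))\le\varepsilon^3$. So we can label each $x$ by an $i$ with $\mathbf P(A_i(x))\ge1-\varepsilon$, using label $i$ on the $i$th half-open side.

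Let $x$ lie on a face with all three labels, and put $B=B_{r+1}(x)\cap T_n$. With probability at least $1-3\varepsilon$, the set $B$ together with black paths forms a Y. On this event, any white Y must meet $B$.

If $x$ is within distance $R$ of a side, a white Y then gives paths of both colours from $B$ to the farthest side. By property 3, this has probability at most $\varepsilon$. Otherwise, property 2 joins the three black paths into a black Y, except with probability $\varepsilon$.

In both cases $\mathbf P(\text{white Y})\le4\varepsilon$. Likewise $\mathbf P(\text{black Y})\le4\varepsilon$. But one of the two always occurs. $\square$

**Proof of (c) for $E=\mathbb Z$ and $d\le2$.** We may assume that all minimal phases of slope $u$ are smooth. Let $\mu=\mu'$ be the average of any two of them. It suffices to show that $\mu$ is tail trivial, so suppose it is not.

*A stationary colouring.* Put $\bar h(\phi)=\sum_xw_xM_\phi(x)$, where the weights $w_x\propto2^{-|x|}$ sum to one. The series converges because gradients are integrable. Comparable measures $\kappa_\phi,\kappa_{\phi'}$ are ordered according to $\bar h$, and are equal if their values of $\bar h$ agree. By (9), $\bar h\bmod1$ is therefore not almost surely constant.

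Condition on $\bar h(\phi)-\bar h(\phi')\notin\mathbb Z$, that is, on $\kappa_{\phi'}$ not being an integer shift of $\kappa_\phi$. There is then a unique choice of the relative additive constant with
$$\kappa_\phi\preceq\kappa_{\phi'}\preceq\kappa_\phi+1.$$
Colour $x$ black if $\phi'_x>\phi_x$, and white otherwise. This rule commutes with translations, so the law $\mathbf Q$ of the colouring is stationary. Replacing $(\phi,\phi')$ by $(\phi',\phi+1)$ exchanges the colours.

*Both colours percolate.* Some increasing local $f$ has $\kappa_{\phi'}(f)>\kappa_\phi(f)$. Average (3) over boundary conditions and let $\Lambda\uparrow\mathbb Z^d$. This shows that an infinite black cluster has positive probability under $\kappa_\phi\otimes\kappa_{\phi'}$. Both factors are tail trivial, so by Fubini the probability is one. The same holds for white. For $d=1$ this already contradicts stationarity, so let $d=2$.

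*The infinite clusters are unique.* The number of infinite black clusters in the triangular lattice is translation invariant, hence almost surely a tail function. By the Gibbs property, finite feasible modifications preserve null sets. So almost surely no such modification changes this number.

By Lemma 5, we can raise $\phi'$ on a finite set so as to make any given box black. If the number were finite and at least two, this could decrease it. If it were infinite, this would produce a cluster with three ends with positive probability. Thus it is one, and the same holds for white.

*Positive association.* Normalise both surfaces to have $\bar h\in[0,1)$. Choose $t$ such that $\{\bar h(\phi)<t\le\bar h(\phi')\}$ has positive probability, and let $\mathbf P$ be the law of the colouring given this event. Then $\mathbf P\le C\mathbf Q$, and this normalisation is the one used to define the colours.

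Under this conditioning the surfaces remain independent. The law of each is a mixture of almost surely comparable measures $\kappa$, and each $\kappa$ is positively associated by the FKG inequality. Such a mixture is positively associated, since for bounded increasing local $f,g$ and independent components $\kappa,\kappa'$,
$$\operatorname{Cov}(f,g)=\mathbb E\operatorname{Cov}_\kappa(f,g)+\tfrac12\,\mathbb E\big[(\kappa f-\kappa'f)(\kappa g-\kappa'g)\big]\ge0.$$
The black set is increasing in $(-\phi,\phi')$, so $\mathbf P$ is positively associated. This contradicts Lemma 7 and completes the proof of the theorem. $\square$

## 8. Domino tilings

**Corollary.** *If $E=\mathbb Z$ and every $I_e$ is finite, then every ergodic gradient Gibbs measure $\mu$ of slope $u\in U$ is minimal. For $d=2$ it is therefore unique.*

For domino tilings this is the conjecture of [CEP] settled in [S].

*Proof.* Let $\phi\sim\mu$, let $\phi'$ come from a minimal phase of slope $u$, and pin both at $0$. By the ergodic theorem and the Lipschitz bound, with probability tending to one both are within $o(n)$ of $u\cdot x$ throughout $\bar\Lambda_n$.

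Let $D(x,y)$ be the least sum of $\ell$ along a path from $x$ to $y$. Comparing with mean profiles of slopes $u\pm re_i$ gives $D(x,y)\ge u\cdot(x-y)+r|x-y|_\infty-C$.

Take $n'\sim(1-\varepsilon)n$. Let $\zeta$ equal $\phi'$ on $\bar\Lambda_{n'}$ and $\phi$ on the shell of $\Lambda_n$. With probability tending to one, $\zeta_x-\zeta_y\le D(x,y)$ throughout its domain. Then $x\mapsto\min_y(\zeta_y+D(x,y))$ is a feasible extension, so $W_n(\phi)\le W_{n'}(\phi')+C\varepsilon n^d$. In all cases $W_n(\phi)\le Cn^d$.

Since $\mu$ is Gibbs and discrete entropy is nonnegative, $F_{\bar\Lambda_n}(\mu)\le\mathbb EW_n(\phi)+O(n^{d-1})$. With (5), this gives $s(\mu)\le\sigma(u)+C\varepsilon$ for every $\varepsilon>0$. $\square$
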